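\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{eg}{Example}
\newcommand{\eqt}{=_\theta}
\newcommand{\neqt}{\neq_\theta}
\newcommand{\Lim}{\mathcal{L}}

\title{On the identities of monoids interpretable in Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
This paper shows that every semigroup interpretable in Presburger arithmetic satisfies a nontrivial semigroup identity. The same holds for every semigroup whose multiplication is piecewise affine with rational coefficients, continuous or not. The known identity theorems for plactic monoids and for full tropical matrix monoids are special cases. We deduce this from a general criterion: if multiplication in a monoid cannot define arbitrarily deep binary trees, then only free subsemigroups and cancellative monoids can prevent it from satisfying an identity. The criterion also gives an identity for every semigroup of uniform polynomial growth that is definable in an o-minimal structure.
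\end{abstract}
\tableofcontents

\section{Introduction}

A finitely generated group of polynomial growth is virtually nilpotent by Gromov's theorem \cite{Gromov}, and so satisfies a nontrivial semigroup identity \cite{Malcev, NeumannTaylor}. Grigorchuk \cite{Grigorchuk} extended this to cancellative semigroups. Without cancellation it is false: Shneerson \cite{Shneerson} constructed semigroups of polynomial growth with no nontrivial identity. For the semigroups of polynomial growth that arise in combinatorics, identities have therefore been sought one family at a time.

Two families have had most attention. For tropical matrices, identities were found in the $2\times 2$ case \cite{IzhakianMargolis}, the triangular case \cite{Izhakian, Okninski} and the $3\times 3$ case \cite{Shitov3}, before Izhakian and Merlet \cite{IzhakianMerlet} settled the conjecture for all sizes. For the plactic monoids $P_n$, Kubat and Okni\'nski \cite{KubatOkninski} treated rank 3 and conjectured that every finite rank admits an identity. Johnson and Kambites \cite{JohnsonKambites} proved this by constructing a faithful tropical representation. All of the general results depend on the description of tropical products by paths in weighted graphs.

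Turaev \cite{Turaev} showed that $P_n$ is interpretable in Presburger arithmetic, and reports an independent proof by Cain and Brough. It follows that one can decide which identities hold in $P_n$, but this does not tell us that any do. Turaev also proposed classifying the monoids interpretable in Presburger arithmetic. The groups among them are abelian-by-finite, by Onshuus and Vicar\'ia \cite{OnshuusVicaria}. From the theory of automatic presentations \cite{CORT} it is known that the finitely generated ones have polynomial growth.

Our main result is that \emph{every semigroup interpretable in Presburger arithmetic satisfies a nontrivial identity} (Theorem \ref{thrm:presburger}). Turaev's interpretation is thus by itself a reason for $P_n$ to satisfy an identity. More generally, the conclusion holds whenever multiplication is piecewise affine with rational coefficients (Theorem \ref{thrm:affine}). The underlying set may be arbitrary and the multiplication discontinuous. This class contains all tropical matrix monoids, as well as monoids with no faithful tropical representation. Unlike \cite{IzhakianMerlet}, we obtain no explicit bound on the length of the identity, although one can compute an identity from the interpretation.

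These results follow from a criterion that does not mention arithmetic. We define left and right trees in a monoid, and say that the monoid has finite depth if their depths are bounded. For such a monoid, Theorem \ref{thrm:criterion} reduces the existence of an identity to the absence of free subsemigroups and to the cancellative case. In particular, finite depth and uniform polynomial growth together imply an identity (Theorem \ref{thrm:growth}).

Several ingredients have precedents. Substituting one identity into another goes back to Mal'cev \cite{Malcev}, and drives the induction on rank in \cite{Shitov3, IzhakianMerlet}. Padding by a word that contains all short words is used in \cite{Izhakian}. Our trees are close to the ranks on definable equivalence relations used in model theory \cite{EalyOnshuus}, and the count in Lemma \ref{lem:growth} adapts the usual growth argument for automatic presentations \cite{CORT}. The new step is to show that the failure of a suitable identity forces a tree to grow.

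Section \ref{sec:single} proves a trichotomy for one congruence on a free monoid, and section \ref{sec:general} uses it to prove the criterion. Section \ref{sec:affine} applies the criterion to Presburger arithmetic. In section \ref{sec:ominimal} we apply it to o-minimal structures.

\subsection*{Notation and conventions}
Let $F=\{a,b\}^*$ be the free monoid on two letters, with empty word $\varepsilon$. The length of a word $u$ is $|u|$, and $u(s,t)$ is the result of substituting $s$ for $a$ and $t$ for $b$. Given a congruence $\theta$ on $F$, we write $u\eqt v$ if $(u,v)\in\theta$, and $u\neqt v$ otherwise. A nontrivial identity is a formal equality between two distinct nonempty words. A semigroup is regarded as a subsemigroup of the monoid obtained by adjoining an identity element.

\section{Background}
\subsection{Identities and growth}

Call $(L,R)\in F\times F$ a \emph{proper pair} if $L\neq R$ and $|L|=|R|$. If $(L,R)$ and $(u,v)$ are proper pairs, then so is $(L(u,v),R(u,v))$.

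\begin{lemma}\label{lem:proper}
If elements $s,t$ of a monoid do not freely generate a free subsemigroup, then $L(s,t)=R(s,t)$ for some proper pair $(L,R)$. A monoid with a nontrivial identity satisfies the identity $L=R$ for some proper pair $(L,R)$.
\end{lemma}
\begin{proof}
Let $u,v\in F$ be distinct. If one is a prefix of the other, choose a letter $\ell$ different from the next letter of the longer word. Otherwise let $\ell=a$. Then $(u\ell v,v\ell u)$ is a proper pair, and $u=v$ implies $u\ell v=v\ell u$. For the second statement, first pass from variables $x_1,x_2,\dots$ to two letters by substituting $ab^i$ for $x_i$.
\end{proof}

\begin{defn}
A monoid $M$ has \emph{uniform polynomial growth} if there is a polynomial $f$ such that, for all $s,t\in M$ and all $r$, the set $\{u(s,t) : |u|\leq r\}$ has at most $f(r)$ elements.
\end{defn}

Grigorchuk \cite{Grigorchuk} proved that a finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of quotients. Virtually nilpotent groups satisfy nontrivial semigroup identities \cite{Malcev, NeumannTaylor}. We will use these results in the following form.

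\begin{prop}\label{prop:grigorchuk}
A finitely generated cancellative monoid of polynomial growth satisfies a nontrivial identity.
\end{prop}

\subsection{Limit monoids}

The \emph{kernel} of a pair $(s,t)\in M^2$ is the congruence $\{(u,v) : u(s,t)=v(s,t)\}$ on $F$.

\begin{defn}
Let $\Lim(M)$ be the closure of the set of kernels in the compact space $\{0,1\}^{F\times F}$. The monoids $F/\theta$ with $\theta\in\Lim(M)$ are the \emph{limit monoids} of $M$.
\end{defn}

So $\theta$ belongs to $\Lim(M)$ exactly when, for every $r$, it agrees with some kernel on words of length at most $r$. In particular, $\theta$ is a congruence. Equivalently, the limit monoids are the two-generated submonoids of ultrapowers of $M$.

For $\alpha,\beta\in F$, put
$$\theta[\alpha,\beta]=\{(u,v) : u(\alpha,\beta)\eqt v(\alpha,\beta)\}.$$
The map $\theta\mapsto\theta[\alpha,\beta]$ is continuous and sends kernels to kernels, so it preserves $\Lim(M)$. Limit monoids satisfy every identity of $M$. If $M$ has uniform polynomial growth, then they have polynomial growth.

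\subsection{Interpretations and Presburger arithmetic}

Presburger arithmetic is the structure $(\mathbb{Z},0,1,+,\leq)$. Its first order theory is decidable, and every definable set is a Boolean combination of linear inequalities and congruences \cite{Presburger}. A semigroup is \emph{interpretable} in it if it is isomorphic to $X/E$, where the set $X\subseteq\mathbb{Z}^d$, the equivalence relation $E$, and the preimage in $X^3$ of the graph of multiplication are all definable.

We need one further fact, for which see \cite{Cluckers} or Theorem 4.2 of \cite{FinkelLeroux}.

\begin{prop}\label{prop:piecewise}
The domain of a Presburger definable function is a finite union of definable sets, on each of which the function agrees with an affine map with rational coefficients.
\end{prop}

\section{The case of a single congruence}\label{sec:single}

\begin{defn}\label{def:admissible}
A congruence $\theta$ on $F$ is \emph{admissible} if
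\begin{enumerate}[(i)]
\item $F/\theta$ has no free subsemigroup of rank two, and
\item every cancellative quotient of $F/\theta$ satisfies a nontrivial identity.
\end{enumerate}
\end{defn}

Fix an admissible $\theta$ for the rest of this section. Say that words $u,v$ are \emph{apart} if $pu\neqt pv$ for every $p\in F$. Say that a set $X\subseteq F$ is \emph{equalisable} if there is a single $q\in F$ with $qu\eqt qv$ for all $u,v\in X$.

\begin{lemma}\label{lem:generic}
There are words $m_0,m_1,\dots$ and a right congruence $\equiv$ on $F$, containing $\theta$, with the following properties.
\begin{enumerate}
\item If $u\equiv v$, then $m_ju\eqt m_jv$ for all large $j$.
\item If $u\not\equiv v$, then $m_ju$ and $m_jv$ are apart for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $F\times F$ as $(u_j,v_j)_{j\geq1}$ and let $m_0=\varepsilon$. If $m_{j-1}u_j$ and $m_{j-1}v_j$ are apart, let $m_j=m_{j-1}$. If not, choose $p$ with $pm_{j-1}u_j\eqt pm_{j-1}v_j$ and let $m_j=pm_{j-1}$.

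Multiplying on the left preserves both $\theta$-equality and apartness. So each pair $(u,v)$ satisfies the conclusion of (1) or of (2). Define $u\equiv v$ to mean that the first holds. This is an equivalence relation, it contains $\theta$, and it is preserved by right multiplication.
\end{proof}

The next result is what we need to know about $\theta$. In case (A), only the length of a word matters once a certain prefix has been read. In the other two cases there are two words which no left multiplication can identify, but which have a common right multiple.

\begin{prop}\label{prop:trichotomy}
At least one of the following holds.
\begin{enumerate}[(A)]
\item There is a word $m$ such that $mu\eqt mv$ whenever $|u|=|v|$.
\item There are words $u_0,u_1,z$ such that $u_0$ and $u_1$ are apart and $u_0z\eqt u_1z$.
\item There are words $m,z_a,z_b$ such that $ma$ and $mb$ are apart and $maz_a\eqt mbz_b$. Moreover, there are a congruence $\approx$ on $F$ and a proper pair $(L,R)$ such that $F/{\approx}$ satisfies the identity $L=R$, and every finite subset of a $\approx$-class is equalisable.
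\end{enumerate}
\end{prop}
\begin{proof}
Take $\equiv$ and $m_j$ from Lemma \ref{lem:generic}. If $uz\equiv vz$ for some $u\not\equiv v$, then (B) holds with $u_0=m_ju$ and $u_1=m_jv$ for large $j$. We may therefore assume that $uz\equiv vz$ implies $u\equiv v$.

Let $N$ be the quotient of $F$ by the congruence
$$\{(u,v) : pu\equiv pv\text{ for all }p\in F\}.$$
It is a quotient of $F/\theta$, and by our assumption it is right cancellative.

We claim that $Ns\cap Nt\neq\emptyset$ for all $s,t\in N$. Lift $s$ and $t$ to $F/\theta$. By condition (i) and Lemma \ref{lem:proper}, there is a proper pair of words which take the same value at $(s,t)$. After we cancel their longest common suffix, one word ends in $a$ and the other in $b$. This proves the claim. It follows that any finitely many nonempty left ideals of $N$ have a common element.

Define $u\approx v$ to mean that $wu=wv$ in $N$ for some $w$. The elements $w$ witnessing this form a left ideal, so finitely many such relations have a common witness. Hence $\approx$ is transitive. It is clearly preserved by right multiplication. If $wu=wv$ in $N$ and $p$ is given, choose $w',w''$ with $w'p=w''w$ in $N$. Then $w'pu=w'pv$, so $pu\approx pv$. Thus $\approx$ is a congruence.

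The monoid $F/{\approx}$ is left cancellative by the definition of $\approx$, and right cancellative because $N$ is. By condition (ii) and Lemma \ref{lem:proper}, it satisfies $L=R$ for some proper pair $(L,R)$. If $X$ is a finite subset of a $\approx$-class, a common witness $w$ gives $wu\equiv wv$ for all $u,v\in X$. So $m_jw$ equalises $X$ for large $j$.

Suppose that $a\not\approx b$. Cancelling the longest common prefix in $L\approx R$ gives words $z_a,z_b$ with $az_a\approx bz_b$. Choose $w$ with $waz_a=wbz_b$ in $N$. We have $wa\neq wb$ in $N$, so there is a word $p$ with
$$pwa\not\equiv pwb\qquad\text{and}\qquad pwaz_a\equiv pwbz_b.$$
Then (C) holds with $m=m_jpw$ for large $j$.

Finally, suppose that $a\approx b$. Then for each $r$ the set of words of length $r$ is equalisable. Choose $e$ with $ea\eqt eb$, put $r=|e|$, and let $q$ equalise the words of length $r$. We show that $q$ equalises the words of length $k$ for every $k\geq r$. If this is true for $k$, then for any word $u$ of length $k$ and any letter $\ell$,
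$$qu\ell\eqt qa^{k-r}e\ell\eqt qa^{k-r}ea.$$
The right hand side depends on neither $u$ nor $\ell$, so it is true for $k+1$. Hence (A) holds with $m=qa^r$.
\end{proof}

\section{The general case}\label{sec:general}
\subsection{Trees}

For $x,y\in\{0,1\}^n$, write $x\sim_iy$ if $x$ and $y$ agree in their first $i$ coordinates.

\begin{defn}
A \emph{left tree of depth $n$} in a monoid $M$ consists of \emph{leaves} $w_x\in M$, for $x\in\{0,1\}^n$, and \emph{multipliers} $q_1,\dots,q_n\in M$, such that whenever $1\leq i\leq n$ and $x\sim_{i-1}y$,
$$q_iw_x=q_iw_y\iff x_i=y_i.$$
A \emph{right tree} is defined in the same way, with the multipliers on the right. We say that $M$ has \emph{finite depth} if the depths of its left and right trees are bounded.
\end{defn}

\begin{eg}
The leaves of a tree are distinct, so finite monoids have finite depth, and a cancellative monoid has no tree of depth two. The monoid of subsets of $\mathbb{N}$ under intersection does not have finite depth: take $w_x=\{i : x_i=1\}$ and $q_i=\{i\}$.
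\end{eg}

The induction will need left trees of a special shape.

\begin{defn}
Let $\theta$ be a congruence on $F$. A \emph{marked left tree of depth $n$} for $\theta$ consists of words $v_x$, all of the same length, letters $\ell_x\in\{a,b\}$, and words $q_1,\dots,q_n$, such that whenever $x\sim_{i-1}y$:
\begin{enumerate}
\item[(M1)] if $x_i=y_i$, then $\ell_x=\ell_y$ and $q_iv_x\eqt q_iv_y$;
\item[(M2)] if $x_i\neq y_i$, then $q_iv_x\ell_x\neqt q_iv_y\ell_y$.
\end{enumerate}
A \emph{right tree} for $\theta$ is a right tree in $F/\theta$ whose leaves are given by nonempty words. We say that $\theta$ has \emph{height at least $n$} if it has a marked left tree of depth $g$ and a right tree of depth $h$, with $g+h\geq n$.
\end{defn}

The words $v_x\ell_x$ in a marked left tree are the leaves of a left tree in $F/\theta$. Trees of depth zero always exist. A tree is witnessed by finitely many equalities and inequalities, which has two consequences. First, having height at least $n$ is an open condition on $\theta$. Second, if $M$ has finite depth, then the heights of the members of $\Lim(M)$ are bounded.

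\subsection{Growing trees -- the idea}

We look for identities whose failure forces large height. Suppose that the failure of $U=V$ forces height $n$. We substitute into $U$ and $V$ two words $\alpha$ and $\beta$ with a long common suffix $c$. If the resulting identity fails, we obtain trees whose leaves all end in $c$.

We choose $c$ to contain the words provided by Proposition \ref{prop:trichotomy}. We then cut every leaf inside $c$, and continue it in two ways which are apart. The two continuations have a common right multiple lying along $c$, so the old tree is not damaged. In case (B) the new choice becomes the last coordinate of the right tree. In case (C) it becomes the first coordinate of the left tree. The words in Proposition \ref{prop:trichotomy} depend on $\theta$, and we remove this dependence by compactness.

\subsection{The induction}

\begin{prop}\label{prop:induction}
Let $M$ be a monoid such that every member of $\Lim(M)$ is admissible. For every $n$ there is a proper pair $(U,V)$ such that each $\theta\in\Lim(M)$ with $U\neqt V$ has height at least $n$.
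\end{prop}
\begin{proof}
For $n=0$ take $(a,b)$. Suppose that $(U,V)$ has the required property for $n$.

\emph{The candidates.} Let $(L_k,R_k)_{k\geq1}$ be a list in which every proper pair occurs infinitely often. Let $c_k$ be a word containing every word of length at most $k$ as a factor. Starting from $(a_1,b_1)=(a,b)$, define
\begin{align*}
\alpha_k&=c_k\,L_k(a_k,b_k)\,c_k, & a_{k+1}&=U(\alpha_k,\beta_k),\\
\beta_k&=c_k\,R_k(a_k,b_k)\,c_k, & b_{k+1}&=V(\alpha_k,\beta_k).
\end{align*}
All of $(a_k,b_k)$ and $(\alpha_k,\beta_k)$ are proper pairs. Since $|L_k|=|R_k|$ and $|U|=|V|$, every congruence $\theta$ satisfies
\begin{equation}\label{eq:collapse}
a_k\eqt b_k\implies\alpha_k\eqt\beta_k\implies a_{k+1}\eqt b_{k+1}.
\end{equation}

We claim that some $(a_k,b_k)$ has the required property for $n+1$. If not, then the sets
$$Z_k=\{\theta\in\Lim(M) : a_k\neqt b_k,\text{ and $\theta$ does not have height at least }n+1\}$$
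are all nonempty. They are closed, and decreasing by \eqref{eq:collapse}. By compactness there is a congruence $\theta$ lying in all of them. Fix this $\theta$ from now on.

\emph{Trees from the inductive hypothesis.} Let $k$ be arbitrary, and write $c,\alpha,\beta$ for $c_k,\alpha_k,\beta_k$. As $a_{k+1}\neqt b_{k+1}$, the congruence $\theta[\alpha,\beta]\in\Lim(M)$ separates $U$ from $V$. It therefore has a marked left tree of depth $g$ and a right tree of depth $h$, with $g+h\geq n$. Substitute $(\alpha,\beta)$ into all the words of these trees. Each leaf then ends in $c$.

Write the substituted leaves $(v_x\ell_x)(\alpha,\beta)$ of the left tree as $p_xc$, and call the substituted multipliers $q_1,\dots,q_g$. Explicitly, $p_x$ is $v_x(\alpha,\beta)$ followed by $cL_k(a_k,b_k)$ if $\ell_x=a$, and by $cR_k(a_k,b_k)$ if $\ell_x=b$. So the $p_x$ all have the same length. For $x\sim_{i-1}y$, conditions (M1) and (M2) give
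\begin{align}
x_i=y_i&\implies q_ip_x\eqt q_ip_y,\label{eq:same}\\
x_i\neq y_i&\implies q_ip_xc\neqt q_ip_yc.\label{eq:different}
\end{align}
Thus the words $p_xc$, with their last letters marked, form a marked left tree of depth $g$ for $\theta$.

Similarly, write the substituted leaves of the right tree as $r_xc$, and call the substituted multipliers $s_1,\dots,s_h$. The $r_x$ are nonempty, and we have a right tree of depth $h$ for $\theta$.

We now apply Proposition \ref{prop:trichotomy} to $\theta$, and choose $k$ according to the case that holds.

\emph{Case (A).} Take $k\geq|m|$, so that $c=c'mc''$ for some words $c',c''$. The words $\alpha$ and $\beta$ have equal length and both begin with $c'm$. Hence $\alpha\eqt\beta$. By \eqref{eq:collapse}, this contradicts $\theta\in Z_{k+1}$.

\emph{Case (B).} Take $k$ so large that $c=c'u_0zc''$ for some $c',c''$. For $x\in\{0,1\}^h$ and $\delta\in\{0,1\}$, put
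$$w_{(x,\delta)}=r_xc'u_\delta,$$
and take as multipliers $zc''s_1,\dots,zc''s_h,\varepsilon$. For $i\leq h$ we have $w_{(x,\delta)}zc''s_i\eqt r_xcs_i$, whatever the value of $\delta$. So the tree condition at coordinate $i$ is inherited. At coordinate $h+1$ it says that $w_{(x,0)}\neqt w_{(x,1)}$, which holds because $u_0$ and $u_1$ are apart. So $\theta$ has a right tree of depth $h+1$.

\emph{Case (C).} Take $k$ with $(L_k,R_k)=(L,R)$, and so large that $c=c'maz_ac''$ for some $c',c''$. Then
\begin{equation}\label{eq:rejoin}
c'm\ell z_\ell c''\eqt c\qquad\text{for both }\ell=a\text{ and }\ell=b.
\end{equation}
As $F/{\approx}$ satisfies $L=R$, we have $L(a_k,b_k)\approx R(a_k,b_k)$, and hence $\alpha\approx\beta$. The words $v_x$ have equal length, so all the $p_x$ lie in one $\approx$-class. Choose a word $q_0$ which equalises them.

For $\delta\in\{0,1\}$ and $x\in\{0,1\}^g$, put
$$v'_{(\delta,x)}=p_xc'm,\qquad \ell'_{(0,x)}=a,\qquad \ell'_{(1,x)}=b,$$
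and take as multipliers $q_0,q_1,\dots,q_g$. The words $v'_{(\delta,x)}$ have equal length. We check (M1) and (M2).

At the new coordinate $\delta$, condition (M1) holds by the choice of $q_0$. For (M2), we use that $ma$ and $mb$ are apart:
$$q_0p_xc'ma\neqt q_0p_xc'mb\eqt q_0p_yc'mb.$$
At an old coordinate $i$, we compare $(\delta,x)$ with $(\delta,y)$, where $x\sim_{i-1}y$. Both have the same marked letter $\ell$. If $x_i=y_i$, then (M1) follows from \eqref{eq:same}. If $x_i\neq y_i$ and (M2) failed, we would have $q_ip_xc'm\ell\eqt q_ip_yc'm\ell$. Multiplying on the right by $z_\ell c''$ and using \eqref{eq:rejoin} would give $q_ip_xc\eqt q_ip_yc$, contrary to \eqref{eq:different}. So $\theta$ has a marked left tree of depth $g+1$.

In cases (B) and (C), we conclude that $\theta$ has height at least $g+h+1\geq n+1$. This contradicts the choice of $\theta$, and the claim follows.
\end{proof}

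We can now prove the criterion.

\begin{thrm}\label{thrm:criterion}
A monoid $M$ of finite depth satisfies a nontrivial identity if and only if, for every limit monoid $T$ of $M$, there is no free subsemigroup of rank two in $T$ and every cancellative quotient of $T$ satisfies a nontrivial identity.
\end{thrm}
\begin{proof}
The conditions are necessary, since limit monoids and their quotients inherit the identities of $M$. Conversely, they say that every $\theta\in\Lim(M)$ is admissible. Choose $n$ so that no member of $\Lim(M)$ has height at least $n$, and take $(U,V)$ from Proposition \ref{prop:induction}. Then $(U,V)$ lies in the kernel of every pair of elements of $M$. So $M$ satisfies $U=V$.
\end{proof}

\begin{thrm}\label{thrm:growth}
A monoid of finite depth and uniform polynomial growth satisfies a nontrivial identity.
\end{thrm}
\begin{proof}
Its limit monoids have polynomial growth, so they contain no free subsemigroup of rank two. Their cancellative quotients satisfy nontrivial identities by Proposition \ref{prop:grigorchuk}. Now apply Theorem \ref{thrm:criterion}.
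\end{proof}

\section{Monoids interpretable in Presburger arithmetic}\label{sec:affine}
\subsection{Piecewise affine semigroups}

\begin{defn}
A semigroup $S$ with underlying set contained in $\mathbb{R}^d$ is \emph{piecewise affine} if there are a colouring of $S$ with finitely many colours, and affine functions $\lambda_1,\dots,\lambda_t$ on $\mathbb{R}^d\times\mathbb{R}^d$, with the following property. On each set of pairs $(u,v)\in S^2$ obtained by fixing the colours of $u$ and $v$ and the signs in $\{-,0,+\}$ of all $\lambda_j(u,v)$, the product is given by a formula
$$u\cdot v=Au+Bv+\gamma,$$
where $A,B$ are rational matrices and $\gamma\in\mathbb{R}^d$.
\end{defn}

Nothing is assumed about the shape of $S$ or of the colour classes. Adjoining an identity element keeps us in this class: replace $S$ by $S\times\{0\}\subseteq\mathbb{R}^{d+1}$, and add the point $(0,\dots,0,1)$ with a colour of its own. So let $M\subseteq\mathbb{R}^d$ be a piecewise affine monoid.

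\begin{lemma}\label{lem:growth}
$M$ has uniform polynomial growth.
\end{lemma}
\begin{proof}
Only finitely many triples $(A,B,\gamma)$ occur. Let $D$ be a common denominator of the entries of the matrices. Choose $H$ so that, in every row of every block matrix $(A\ B)$, the absolute values of the entries sum to at most $H-1$.

Given $u_1,u_2\in M$, list as $\xi_1,\dots,\xi_e$ the coordinates of $u_1$, of $u_2$, of the identity element and of all the vectors $\gamma$. The number $e$ does not depend on $u_1,u_2$. We claim that if $|w|\leq2^k$, then every coordinate of $w(u_1,u_2)$ has the form
$$\sum_{j=1}^e r_j\xi_j,\qquad r_j\in D^{-k}\mathbb{Z},\quad|r_j|\leq H^k.$$
This is clear for $k=0$. For the inductive step, split $w$ into two words of length at most $2^k$ and multiply their values. The new coefficients lie in $D^{-k-1}\mathbb{Z}$, and have absolute value at most $(H-1)H^k+1\leq H^{k+1}$.

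So words of length at most $2^k$ take at most $(2(DH)^k+1)^{de}$ values. This is bounded by a fixed polynomial in $2^k$.
\end{proof}

\begin{lemma}\label{lem:depth}
$M$ has finite depth.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat a left tree, with leaves $w_x$ and multipliers $q_1,\dots,q_n$. Sort the indices $x$ into classes according to the colour of $w_x$ and the signs of the $tn$ numbers $\lambda_j(q_i,w_x)$. Any $K$ affine functions on $\mathbb{R}^d$ realise at most $(2K+1)^d$ sign vectors. So if there are $C$ colours, there are at most $C(2tn+1)^d$ classes.

Fix a class. On the leaves in this class, each map $w\mapsto q_iw$ agrees with an affine map $f_i$ of $\mathbb{R}^d$. Let $X$ be a nonempty subset of the class, and let $E$ be the affine hull of $\{w_x : x\in X\}$. We show by induction on $|X|$ that $|X|\leq2^{\dim E}$.

This is clear if $|X|=1$. Otherwise, let $i$ be the first coordinate at which the members of $X$ do not all agree, and split $X$ into two parts according to the value of $x_i$. By the tree condition, $f_i$ takes one value on the leaves of the first part and a different value on those of the second. So the affine hull of each part is a proper affine subspace of $E$. Each part therefore has at most $2^{\dim E-1}$ elements, as required.

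Every class thus has at most $2^d$ elements. Hence $2^n\leq2^dC(2tn+1)^d$, which bounds $n$.
\end{proof}

Together with Theorem \ref{thrm:growth}, these two lemmas give the following.

\begin{thrm}\label{thrm:affine}
Every piecewise affine semigroup satisfies a nontrivial identity.
\end{thrm}

\subsection{Interpretations}

\begin{lemma}\label{lem:definable}
Let $S\subseteq\mathbb{Z}^d$ be any set, carrying a semigroup operation which is the restriction of a Presburger definable partial function. Then $S$ is piecewise affine.
\end{lemma}
\begin{proof}
Split the domain of the function as in Proposition \ref{prop:piecewise}. Each piece is a Boolean combination of linear inequalities and congruences. Let the $\lambda_j$ be the affine functions appearing in the inequalities, and colour each point by its residue modulo a common multiple of the moduli. The colours and signs then determine which pieces a pair belongs to.
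\end{proof}

\begin{thrm}\label{thrm:presburger}
Every semigroup interpretable in Presburger arithmetic satisfies a nontrivial identity. Such an identity can be computed from the interpretation.
\end{thrm}
\begin{proof}
Order $\mathbb{Z}^d$ by the sum of the absolute values of the coordinates, breaking ties lexicographically. This is a definable well-order. Represent each element of the semigroup by the least point of its equivalence class. Multiplication is then a definable function, so Lemma \ref{lem:definable} and Theorem \ref{thrm:affine} apply.

Each identity translates into a sentence of Presburger arithmetic. We may therefore test the proper pairs in turn, and by Lemma \ref{lem:proper} the search terminates.
\end{proof}

The identity does not depend on parameters, or on the model.

\begin{cor}
Fix a tuple of Presburger formulas with parameter variables. There is one nontrivial identity which holds in every semigroup interpreted by these formulas, for any values of the parameters in any model of Presburger arithmetic.
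\end{cor}
\begin{proof}
The integer parameters for which the formulas interpret a semigroup form a definable set. Take the disjoint union of these semigroups, adjoin a zero, and set products between different summands equal to zero. The result is interpretable, so it satisfies a nontrivial identity. The statement that all the summands satisfy this identity is a first order sentence, and so is true in every model.
\end{proof}

We also obtain identities for semigroups which need not be interpretable themselves.

\begin{cor}\label{cor:relations}
Let $\varphi(\underline{x},\underline{y},\underline{z})$ be a Presburger formula, and let $R_{\underline{z}}$ be the binary relation $\{(\underline{x},\underline{y}) : \varphi(\underline{x},\underline{y},\underline{z})\}$ on $\mathbb{Z}^k$. Any set of relations of the form $R_{\underline{z}}$ that is closed under composition satisfies a nontrivial identity.
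\end{cor}
\begin{proof}
Represent each relation by the least parameter defining it. The condition $R_{\underline{z}}\circ R_{\underline{z}'}=R_{\underline{z}''}$ is definable, so Lemma \ref{lem:definable} and Theorem \ref{thrm:affine} apply.
\end{proof}

For instance, this covers any semigroup of piecewise translations of $\mathbb{Z}^k$ in which each map has boundedly many polyhedral pieces, with face normals taken from a fixed finite subset of $\mathbb{Z}^k$.

\begin{eg}
By Turaev's interpretation \cite{Turaev}, Theorem \ref{thrm:presburger} applies to every $P_n$. This recovers the existence of identities proved in \cite{JohnsonKambites}, with no use of tropical representations.
\end{eg}

\begin{eg}
Encode an $n\times n$ matrix over the tropical semiring $(\mathbb{R}\cup\{-\infty\},\max,+)$ by its entries, with $-\infty$ replaced by $0$, followed by the zero--one pattern of its finite entries. Colour it by this pattern. Each finite entry of a product $XY$ is one of the sums $X_{ik}+Y_{kj}$. Which one is determined by the colours and by the signs of the differences of these sums. So Theorem \ref{thrm:affine} recovers the existence of identities proved in \cite{IzhakianMerlet}.
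\end{eg}

\begin{eg}
Take the integer pairs $(q,r)$ with $0\leq r<q$, together with a zero. Let $(q,r)(q,r')=(q,r+r'\bmod q)$, and let all other products be zero. This semigroup is interpretable in Presburger arithmetic and contains every finite cyclic group. A group of $n\times n$ tropical matrices embeds in $\mathbb{R}\wr S_n$ \cite{ShitovGroups}, so its torsion is bounded. Thus interpretable semigroups need not have faithful tropical representations.
\end{eg}

\section{The o-minimal case}\label{sec:ominimal}

Finite depth is not special to linear structures. In this section we show that it holds in every o-minimal structure, and so in particular for semialgebraic monoids. For other recent work on semigroups in this setting, see \cite{Magalhaes}.

\subsection{Definable monoids have finite depth}

We use two standard facts about o-minimal structures, from chapters 3 to 5 of \cite{vdDries}.
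\begin{enumerate}
\item Given a definable family of maps whose domains have dimension at most $e$, there is a uniform finite bound on the number of $e$-dimensional fibres of each map.
\item Given a definable family of sets, the number of atoms in the Boolean algebra generated by $r$ of its members is bounded by a polynomial in $r$.
\end{enumerate}

\begin{lemma}\label{lem:ominimal}
A monoid $M$ definable in an o-minimal structure has finite depth.
\end{lemma}
\begin{proof}
By symmetry we treat only left trees. We prove the following by induction on $e\geq-1$.

\emph{For every definable family $\mathcal{X}$ of subsets of $M$ and every $\delta>0$, there is an $n$ such that each $X\in\mathcal{X}$ of dimension at most $e$ contains a proportion less than $\delta$ of the leaves of any left tree of depth at least $n$.}

Taking $\mathcal{X}=\{M\}$, $e=\dim M$ and $\delta=1$ then gives the lemma. For $e=-1$ the set $X$ is empty, and there is nothing to prove.

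Let $e\geq0$, and let $\mathcal{Y}$ be the definable family of all sets
$$X(q,z)=\{w\in X : qw=z\},\qquad X\in\mathcal{X},\quad q,z\in M.$$
By the first fact there is a $K$ such that, for each $q$ and each $X\in\mathcal{X}$ of dimension at most $e$, at most $K$ of the sets $X(q,z)$ have dimension $e$. By the second, there is an $r\geq1$ such that any $Kr$ members of $\mathcal{Y}$ generate fewer than $\delta2^{r-1}$ atoms. Let $n'$ be given by the inductive hypothesis for $e-1$, the family $\mathcal{Y}$ and the proportion $\delta/(2r)$.

Suppose that some $X\in\mathcal{X}$ of dimension at most $e$ contains a proportion at least $\delta$ of the leaves of a left tree of depth at least $r+n'$. Call a leaf $w\in X$ \emph{thin at $i$} if $\dim X(q_i,q_iw)<e$.

Fix $i\leq r$. The leaves whose indices have given first $i$ coordinates form a left tree of depth at least $n'$, on which $q_iw$ takes a constant value $z$. If any of them are thin at $i$, then they lie in the set $X(q_i,z)$, of dimension less than $e$. So they make up a proportion less than $\delta/(2r)$ of this smaller tree. The same bound therefore holds for the proportion of all leaves which are thin at $i$.

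It follows that a proportion at least $\delta/2$ of the leaves lie in $X$ and are not thin at any $i\leq r$. Their indices have at least $\delta2^{r-1}$ different initial segments of length $r$. If the indices of two such leaves $w,w'$ first differ at $i\leq r$, then the $e$-dimensional set $X(q_i,q_iw)$ contains $w$ but not $w'$. So the $e$-dimensional sets $X(q_i,z)$ with $i\leq r$ generate at least $\delta2^{r-1}$ atoms. There are at most $Kr$ of these sets, which contradicts the choice of $r$. Hence $n=r+n'$ has the required property.
\end{proof}

Finite depth passes to submonoids. Adjoining an identity element preserves both definability and uniform polynomial growth. So Theorem \ref{thrm:growth} yields the following result.

\begin{thrm}\label{thrm:ominimal}
Let $S$ be a subsemigroup of a semigroup definable in an o-minimal structure. If $S$ has uniform polynomial growth, then it satisfies a nontrivial identity.
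\end{thrm}

\subsection{Two open questions}
\begin{enumerate}
\item Suppose that a semigroup is definable in an o-minimal structure, and that none of its limit monoids contains a free subsemigroup of rank two. Must it satisfy a nontrivial identity? Theorem \ref{thrm:criterion} and Lemma \ref{lem:ominimal} reduce this to the cancellative quotients of its limit monoids.
\item Does every semigroup with an automatic presentation satisfy a nontrivial identity? This class properly contains the semigroups interpretable in Presburger arithmetic. Our method does not apply directly, since the finite subsets of $\mathbb{N}$ under intersection have an automatic presentation and contain trees of every depth.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CORT} A.~J. Cain, G.~Oliver, N.~Ru\v{s}kuc and R.~M. Thomas. Automatic presentations for semigroups. \emph{Inform. and Comput.}, 207:1156--1168, 2009.

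\bibitem{Cluckers} R.~Cluckers. Presburger sets and $p$-minimal fields. \emph{J. Symbolic Logic}, 68:153--162, 2003.

\bibitem{vdDries} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{EalyOnshuus} C.~Ealy and A.~Onshuus. Characterizing rosy theories. \emph{J. Symbolic Logic}, 72:919--940, 2007.

\bibitem{FinkelLeroux} A.~Finkel and J.~Leroux. Extending the Ginsburg--Spanier theorem to functions and mixed arithmetic. arXiv:2607.05701, 2026.

\bibitem{Grigorchuk} R.~I. Grigorchuk. Cancellative semigroups of power growth. \emph{Math. Notes}, 43:175--183, 1988.

\bibitem{Gromov} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--73, 1981.

\bibitem{Izhakian} Z.~Izhakian. Semigroup identities in the monoid of triangular tropical matrices. \emph{Semigroup Forum}, 88:145--161, 2014.

\bibitem{IzhakianMargolis} Z.~Izhakian and S.~W. Margolis. Semigroup identities in the monoid of two-by-two tropical matrices. \emph{Semigroup Forum}, 80:191--218, 2010.

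\bibitem{IzhakianMerlet} Z.~Izhakian and G.~Merlet. Semigroup identities of tropical matrices through matrix ranks. arXiv:1806.11028, 2018.

\bibitem{JohnsonKambites} M.~Johnson and M.~Kambites. Tropical representations and identities of plactic monoids. \emph{Trans. Amer. Math. Soc.}, 374:4423--4447, 2021.

\bibitem{KubatOkninski} \L.~Kubat and J.~Okni\'nski. Identities of the plactic monoid. \emph{Semigroup Forum}, 90:100--112, 2015.

\bibitem{Magalhaes} E.~Magalh\~aes. On definably compact semigroups in o-minimal structures. arXiv:2507.19162, 2025.

\bibitem{Malcev} A.~I. Mal'cev. Nilpotent semigroups. \emph{Uchen. Zap. Ivanovsk. Ped. Inst.}, 4:107--111, 1953.

\bibitem{NeumannTaylor} B.~H. Neumann and T.~Taylor. Subsemigroups of nilpotent groups. \emph{Proc. Roy. Soc. Ser. A}, 274:1--4, 1963.

\bibitem{Okninski} J.~Okni\'nski. Identities of the semigroup of upper triangular tropical matrices. \emph{Comm. Algebra}, 43:4422--4426, 2015.

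\bibitem{OnshuusVicaria} A.~Onshuus and M.~Vicar\'ia. Definable groups in models of Presburger arithmetic. \emph{Ann. Pure Appl. Logic}, 171:102795, 2020.

\bibitem{Presburger} M.~Presburger. \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt. In \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves}, pages 92--101, Warsaw, 1929.

\bibitem{ShitovGroups} Y.~Shitov. Tropical matrices and group representations. \emph{J. Algebra}, 370:1--4, 2012.

\bibitem{Shitov3} Y.~Shitov. A semigroup identity for tropical $3\times3$ matrices. \emph{Ars Math. Contemp.}, 14:15--21, 2018.

\bibitem{Shneerson} L.~M. Shneerson. Identities in finitely generated semigroups of polynomial growth. \emph{J. Algebra}, 154:67--85, 1993.

\bibitem{Turaev} D.~Turaev. On the first order theory of plactic monoids. arXiv:2305.16880, 2023.

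\end{thebibliography}
\end{document}
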